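\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}{C^{0,\mathrm{Lip}}}
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\begin{center}
\textbf{\Large The Fukushima-Dirichlet decomposition for\\[2mm]
Lipschitz functions of semimartingales.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\textbf{A.M.S. Subject Classification}: 60H05, 60G44, 60G48, 26B05, 35K96, 93E20.

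\vspace{3mm}

\textbf{Key words}: Weak Dirichlet processes, calculus via regularization,
Rademacher theorem, degenerate diffusions, parabolic Monge-Amp\`ere equation.

\vspace{3mm}

\textbf{Abstract.} Gozzi and Russo proved that a $C^{0,1}$ function of a weak
Dirichlet process with finite quadratic variation is weak Dirichlet. For
semimartingales we remove the differentiability assumption. Let $X$ be a
semimartingale in $\R^n$, with no nondegeneracy condition and possibly with
jumps, and let $u(t,x)$ be continuous and locally Lipschitz in $x$. Suppose
either that the continuous martingale part $M$ of $X$ has an absolutely
continuous bracket, or that $u$ is H\"older continuous in time with exponent
larger than $\frac12$. Then, almost everywhere, $u(t,\cdot)$ is differentiable
at $X_t$ in the directions in which $X$ diffuses, and $u(t,X_t)$ is a weak
Dirichlet process whose martingale part is the integral of this derivative with
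respect to $M$. In particular, every locally Lipschitz function of a continuous
semimartingale in $\R^n$ is a Dirichlet process. We show that the exponent
$\frac12$ cannot be reached, and that semimartingales cannot be replaced by
Dirichlet processes. The decomposition is applied to Lipschitz strong solutions
of degenerate parabolic equations.

\section{Introduction}

A weak Dirichlet process is a continuous local martingale plus an adapted
process which has zero covariation with all continuous local martingales, see
\cite{ER,GR}. The central result of Gozzi and Russo \cite[Proposition 3.10]{GR}
concerns such a process $X$, continuous and with finite quadratic variation, and
a function $u$ of class $C^{0,1}$. If $M$ is the martingale part of $X$, then
\begin{equation}\label{eq:GR}
u(t,X_t)=u(0,X_0)+\int_0^t\partial_xu(s,X_s)\cdot dM_s+\mathcal B^X(u)_t,
\end{equation}
where $\mathcal B^X(u)$ has zero covariation with all continuous local
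martingales. This formula takes the place of the It\^o formula in verification
theorems, where $X$ is a controlled It\^o process and $u$ is the value function.

When the noise is degenerate, the usual assumptions of control theory only give
a value function which is Lipschitz in space. This paper is about
(\ref{eq:GR}) for such functions. The first obstacle is to give a meaning to the
integrand. The law of $X_t$ may be singular, and $X$ may spend all its time in
the set where $u$ is not differentiable. Besides, the diffusion matrix of a
general It\^o process is merely adapted, so no flow or Malliavin derivative is
available.

Formula (\ref{eq:GR}) has been extended to processes with jumps \cite{BR} and to
path-dependent functionals \cite{BLT}, and it has been applied to wider classes
of generalized solutions \cite{CR}. These results keep a continuous first
derivative in space. Results without it rely on some further structure. Sobolev
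functions are treated in \cite{FP} for Brownian motion and in \cite{MN} for
smooth nondegenerate martingales; see \cite{AC} for a recent pathwise approach.
Convex functions of continuous semimartingales are treated in \cite{Bo,Gr}. In
dimension one local times are available \cite{BY}, and the result closest to ours
is due to Lowther \cite{L1}: a locally Lipschitz function of a real
semimartingale is a Dirichlet process, quadratic variation being defined along
partitions. He also allows a time dependence of bounded variation type, for
functions having one-sided space derivatives everywhere. We do not know of an
earlier result for general Lipschitz functions of general semimartingales in
dimension $n\ge2$.

Our main result, Theorem \ref{th:main}, holds in every dimension. It states that
$u(t,\cdot)$ is almost everywhere differentiable at $X_t$ along the range of the
diffusion matrix, and that (\ref{eq:GR}) holds with this derivative. For It\^o
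processes, $u$ only needs to be continuous and locally Lipschitz in space. For
arbitrary semimartingales we also require H\"older continuity in time with an
exponent $\alpha>\frac12$. In that case, if $X$ is continuous, the remainder has
zero quadratic variation, as it has in \cite[Proposition 3.14]{GR} for
differentiable functions.

It is natural to hope for (\ref{eq:GR}) for all continuous functions which are
Lipschitz in space and for all the processes considered in \cite{GR}, or at least
for all continuous semimartingales. Theorem \ref{th:counter} disproves both
statements. The weak Dirichlet property can fail for a real continuous martingale
and a function which is Lipschitz in space and $\frac12$-H\"older in time. It can
also fail for a time-independent Lipschitz function of a Dirichlet process with
absolutely continuous bracket.

The main step is the differentiability statement. From the work of Alberti and
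Marchese \cite{AM} it is known that Lipschitz functions are differentiable in the
directions of divergence-free vector measures. The occupation measure of a
martingale, however, satisfies an equation of second order. To pass from second
to first order we take the convex function which Krylov \cite{K1,K2} constructed
for his $L^p$ estimates, with the occupation measure itself as datum, and we use
the cofactor matrix of its Hessian, which is divergence-free. A related interplay
between divergence-free positive matrices and the Monge-Amp\`ere equation appears
in Serre \cite{Se}.

Section \ref{PREL} fixes the notation and recalls the tools. Section \ref{DEC}
contains the decomposition, and Section \ref{SHARP} the counterexamples. In
Section \ref{REP} we compute the remainder when $u$ is a strong solution of a
parabolic equation.

\section{Preliminaries}\label{PREL}

\subsection{Notation}

Filtrations satisfy the usual conditions and semimartingales are c\`adl\`ag. We
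write $B_R$ for the open ball of $\R^n$ with centre $0$ and radius $R$, a star
for transposition, and $P_V$ for the orthogonal projection on a subspace $V$. The
set of subspaces of $\R^n$ is a compact metric space through $V\mapsto P_V$. The
constant $C$ may change from line to line.

We denote by $\CL$ the space of continuous functions $u:\R_+\times\R^n\to\R$
which, on each compact set, are Lipschitz in $x$ uniformly in $t$. For
$0<\alpha\le1$, $C^{\alpha,\mathrm{Lip}}$ is the subspace of functions which, on
each compact set, are also $\alpha$-H\"older in $t$ uniformly in $x$. The space
$C^{0,1}$ consists of continuous functions with continuous $\partial_xu$.

A semimartingale in $\R^n$ will be written
\[
X=X_0+M+J,\qquad J=M^d+K,
\]
where $M$ is the continuous martingale part, $M^d$ is a purely discontinuous
local martingale with bounded jumps, and $K$ has finite variation. We set
$\langle M\rangle=\Tr[M,M^*]$. We call $X$ \emph{reduced} if $X_0$, $M$,
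$\langle M\rangle$, $M^d$ and the total variation of $K$ are bounded. There are
always stopping times $\tau_k\uparrow\infty$ such that $X$ agrees on $[0,\tau_k)$
with a reduced semimartingale: one stops $M$ and $M^d$ at $\tau_k$, stops $K$
strictly before $\tau_k$, and replaces $X_0$ by $X_0\one_{\{\tau_k>0\}}$.

\subsection{The calculus via regularization}

For a process $Y$ and $0<\eps<1$ let
\[
\Delta_\eps Y(r)=Y_{r+\eps}-Y_r,\qquad
\osc_\eps Y(r)=\sup_{s,s'\in[r,r+\eps]}|Y_s-Y_{s'}|.
\]
If one of the real processes $Y,N$ is continuous, their covariation is
\[
[Y,N]_t=\lim_{\eps\to0}\frac1\eps\int_0^t\Delta_\eps Y(r)\,\Delta_\eps N(r)\,dr,
\]
whenever the limit exists uniformly on compact sets in probability (u.c.p.). For
semimartingales it is the usual bracket; see \cite{RV}.

Fix $T>0$. For a family of processes $(\beta_\eps)$ we use the seminorm
\[
\|\beta_\eps\|_*=\limsup_{\eps\to0}
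\Big(\frac1\eps\,\E\int_0^T|\beta_\eps(r)|^2dr\Big)^{1/2}.
\]
If $Y$ is a square integrable martingale with $Y_0=0$, the Doob inequality gives
\begin{equation}\label{eq:doob}
\|\osc_\eps Y\|_*\le4\,(\E|Y_{T+1}|^2)^{1/2}.
\end{equation}

\begin{Lemma}\label{lm:orth}
Let $N$ be a real continuous local martingale.
\begin{itemize}
\item[(i)] If $X$ is reduced, then
$\frac1\eps\int_0^T\osc_\eps J\,|\Delta_\eps N|\,dr\to0$ in probability.
\item[(ii)] If $g_\eps$ are adapted c\`adl\`ag processes tending a.s.\ to zero
uniformly on compact sets, then
$\frac1\eps\int_0^\cdot g_\eps\,\Delta_\eps N\,dr\to0$ u.c.p.
\end{itemize}
\end{Lemma}

\textbf{Proof.} (i) We can write $J=J'+J''$, where $J'$ has finite variation and
$J''$ is a martingale with arbitrarily small $L^2$ norm. The contribution of $J'$
is at most its variation on $[0,T+1]$ times $\sup_{r\le T}|\Delta_\eps N(r)|$,
which tends to zero. That of $J''$ is small by (\ref{eq:doob}) and the
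Cauchy-Schwarz inequality.

(ii) We argue as in \cite{GR}. By the stochastic Fubini theorem, the expression
at time $t$ equals
\[
\int_0^t\Big(\frac1\eps\int_{(s-\eps)^+}^sg_\eps(r)\,dr\Big)dN_s
+\frac1\eps\int_{(t-\eps)^+}^tg_\eps(r)(N_{r+\eps}-N_t)\,dr,
\]
and both terms tend to zero u.c.p.\qed

\subsection{Two results from analysis}

The first one is a consequence of the decomposition theorem of Smirnov \cite{Sm}.

\begin{Proposition}\label{pr:smirnov}
Let $\mathbf m$ be a finite $\R^n$-valued measure on $\R^n$, with compact
support, whose divergence is a finite measure. There is a measure $\pi$ on
Lipschitz curves $\gamma:[0,1]\to\R^n$, for which the length is integrable, such
that for every bounded Borel vector field $\varphi$
\[
\int\varphi\cdot d\mathbf m
=\int\!\!\int_0^1\varphi(\gamma(s))\cdot\gamma'(s)\,ds\,\pi(d\gamma).
\]
\end{Proposition}

The second one is due to Krylov, see \cite{K1} and \cite[Section 2.2]{K2}. A
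superscript $(\eps)$ denotes mollification in $(t,x)$.

\begin{Proposition}\label{pr:krylov}
Let $f\in L^{n+1}(\R^{1+n})$ be nonnegative and vanish outside
$(0,\infty)\times B_R$. There is a function $z$ with
$|z|\le C(n,R)\|f\|_{L^{n+1}}$ such that, for small $\eps$ and every nonnegative
symmetric matrix $a$,
\[
c_n(\det a)^{\frac1{n+1}}f^{(\eps)}\le
-\partial_tz^{(\eps)}+\Tr(a\,\partial_{xx}z^{(\eps)})
\qquad\text{on }(0,\infty)\times B_R,
\]
where $c_n>0$ depends only on $n$.
\end{Proposition}

\begin{Corollary}\label{co:krylov}
Let $\mathcal O=I\times B_R$, where $I$ is a bounded open interval, and let
$h\ge0$ be continuous with compact support in $\mathcal O$. There is
$\Phi\in C^\infty(\mathcal O)$, nondecreasing in $t$ and convex in $x$, such that
\[
\partial_t\Phi\,\det\partial_{xx}\Phi\ge h,\qquad
|\Phi|\le C(\mathcal O)\Big(1+\int h\Big)^{\frac1{n+1}}.
\]
\end{Corollary}

\textbf{Proof.} In Proposition \ref{pr:krylov} set $p=-\partial_tz^{(\eps)}$ and
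$\Theta=\partial_{xx}z^{(\eps)}$. Taking $a=0$, and then $a$ large of rank one,
we get $p\ge0$ and $\Theta\ge0$. Taking $a=(p+\eta)(\Theta+\eta\,\mathrm{Id})^{-1}$
and letting $\eta\downarrow0$, we get
$p\det\Theta\ge(c_nf^{(\eps)}/(n+1))^{n+1}$. After a reflection and a translation
of time, we apply this to
$f=\frac{n+1}{c_n}(1+h)^{1/(n+1)}\one_{\mathcal O}$ with $\eps$ small.\qed

\section{Fukushima-Dirichlet decomposition}\label{DEC}

\subsection{Definitions and statement}

\begin{Definition}
An adapted c\`adl\`ag process $Y$ is \textbf{weak Dirichlet}, with martingale
part $M^Y$, if $Y=Y_0+M^Y+B$, where $M^Y$ is a continuous local martingale
starting from $0$ and $[B,N]=0$ for every continuous local martingale $N$. It is
\textbf{Dirichlet} if, moreover, $B$ is continuous and $[B,B]=0$. For vector
processes these notions are meant componentwise.
\end{Definition}

This is the definition of \cite{GR} for continuous processes and of \cite{BR} in
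general. The martingale part is unique.

\begin{Definition}
A function $f$ is \textbf{differentiable at $x$ along} a subspace $V$ if there is
$p\in V$ such that $f(x+v)=f(x)+p\cdot v+o(|v|)$ as $v\to0$ in $V$. We then set
$\nabla_Vf(x)=p$. Otherwise we set $\nabla_Vf(x)=0$.
\end{Definition}

Let $u(t,x)$ be Borel and Lipschitz in $x$. Let $p(t,x,V)$ be the vector with
components $\limsup_k k\,(u(t,x+P_Ve_i/k)-u(t,x))$, and set
\begin{equation}\label{eq:dk}
d_k(t,x,V)=\sup_{0<|z|<1/k}
\frac{|u(t,x+P_Vz)-u(t,x)-p(t,x,V)\cdot z|}{|z|}.
\end{equation}
The supremum can be taken over rational $z$, so $d_k$ is Borel. The function
$u(t,\cdot)$ is differentiable at $x$ along $V$ if and only if
$d_k(t,x,V)\to0$, and then $\nabla_Vu(t,x)=p(t,x,V)$. Hence this property defines
a Borel set of triples $(t,x,V)$, and $\nabla_Vu(t,x)$ is Borel in $(t,x,V)$.

Given a semimartingale $X$, consider on $\R_+\times\Omega$ the measure
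\[
\mu(dt,d\omega)=(dt+d\langle M\rangle_t)\,\PP(d\omega).
\]
We denote by $\mathcal R_t$ the range of a progressively measurable density of
$d[M,M^*]_t$ with respect to $dt+d\langle M\rangle_t$. If $M=\int\sigma\,dW$ for
a Brownian motion $W$, then $\mathcal R_t=\Ran\sigma_t$.

\begin{Theorem}\label{th:main}
Let $X$ be a semimartingale in $\R^n$ with continuous martingale part $M$. Assume
one of the following conditions:
\begin{itemize}
\item[(A)] $u\in\CL$ and $\langle M\rangle$ is absolutely continuous;
\item[(B)] $u\in C^{\alpha,\mathrm{Lip}}$ for some $\alpha>\frac12$.
\end{itemize}
Define $\mathcal B^X(u)$ by
\begin{equation}\label{eq:main}
u(t,X_t)=u(0,X_0)+M^u_t+\mathcal B^X(u)_t,\qquad
M^u_t=\int_0^t\nabla_{\mathcal R_s}u(s,X_s)\cdot dM_s.
\end{equation}
Then the following properties hold.
\begin{enumerate}
\item[a)] For $\mu$-almost every $(t,\omega)$, $u(t,\cdot)$ is differentiable at
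$X_t$ along $\mathcal R_t$.
\item[b)] $[\mathcal B^X(u),N]=0$ for every continuous local martingale $N$. Thus
$u(\cdot,X)$ is weak Dirichlet with martingale part $M^u$.
\item[c)] Under (B), if $X$ is continuous, then $u(\cdot,X)$ is a Dirichlet
process.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
If $X$ is a continuous semimartingale in $\R^n$ and $f:\R^n\to\R$ is locally
Lipschitz, then $f(X)$ is a Dirichlet process with martingale part
$\int_0^\cdot\nabla_{\mathcal R_s}f(X_s)\cdot dM_s$.
\end{Corollary}

\begin{Remark}\label{rm:proj}
{\rm Let $\Pi_t=\mathrm{Id}-P_{\mathcal R_t}$. Then $\int\Pi\,dM=0$, because its
bracket vanishes. So (\ref{eq:main}) agrees with (\ref{eq:GR}) when
$u\in C^{0,1}$. In general the full gradient need not exist at any time, as the
example $X=(W,W)$, $u(t,x)=\max(x_1,x_2)$ shows.}
\end{Remark}

All the assertions of the theorem are local. In proving it we may therefore work
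on a bounded time interval, with $X$ reduced and $u$ compactly supported. We
denote by $L$ the Lipschitz constant of $u$ in $x$.

\subsection{Differentiability along a semimartingale}

The next lemma is a variant of results of \cite{AM}, from which its argument is
taken. We include the proof.

\begin{Lemma}\label{lm:tangent}
Let $f:\R^n\to\R$ be Lipschitz. Let $x\mapsto V(x)$ be universally measurable and
such that, at every $x$, $f$ is differentiable along $V(x)$ and along no subspace
of larger dimension. Let $\mathbf m$ be a finite vector measure on $B_R$ with
zero divergence in $B_R$. Then $\int\varphi\cdot d\mathbf m=0$ for every bounded
Borel field $\varphi$, with compact support in $B_R$, such that
$\varphi(x)\perp V(x)$ for all $x$.
\end{Lemma}

\textbf{Proof.} We multiply $\mathbf m$ by a smooth cutoff function equal to $1$
on the support of $\varphi$ and apply Proposition \ref{pr:smirnov}. It is then
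enough to show that $\gamma'(s)\in V(\gamma(s))$ a.e., for every Lipschitz curve
$\gamma$.

Set $P(s)=P_{V(\gamma(s))}$ and $p(s)=\nabla_{V(\gamma(s))}f(\gamma(s))$. By the
Lusin and Egorov theorems, almost every $s$ is a density point of a compact set
$I$ on which $P$ and $p$ are continuous and on which the quantities
$d_k(\gamma(\cdot),V(\gamma(\cdot)))$, defined for $f$ as in (\ref{eq:dk}), tend
to zero uniformly. Fix such an $s$ at which $\gamma$ and $f\circ\gamma$ are
differentiable. For $h\in\R$ choose $s'\in I$ with $s'=s+h+o(h)$. For
$v\in V(\gamma(s))$ we have, as $(h,v)\to0$,
\begin{align*}
f(\gamma(s)+h\gamma'(s)+v)
&=f(\gamma(s')+P(s')v)+o(|h|+|v|)\\
&=f(\gamma(s'))+p(s')\cdot v+o(|h|+|v|)\\
&=f(\gamma(s))+h\,(f\circ\gamma)'(s)+p(s)\cdot v+o(|h|+|v|).
\end{align*}
If $\gamma'(s)$ were not in $V(\gamma(s))$, then $f$ would be differentiable at
$\gamma(s)$ along $V(\gamma(s))\oplus\R\gamma'(s)$, which is excluded.\qed

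We can now prove the key result. No regularity in time is needed here.

\begin{Proposition}\label{pr:rademacher}
Let $X$ be a semimartingale in $\R^n$. Let $A$ be a continuous adapted
nondecreasing process with $A_0=0$, such that $[M,M^*]=\int_0^\cdot a_t\,dA_t$
for a progressively measurable process $a$ of nonnegative symmetric matrices. Let
$u:\R_+\times\R^n\to\R$ be Borel and Lipschitz in $x$. Then, for
$dA\otimes d\PP$-almost every $(t,\omega)$, $u(A_t,\cdot)$ is differentiable at
$X_t$ along $\Ran a_t$.
\end{Proposition}

\textbf{Proof.} By localization we suppose that $X$ is reduced and that
$Y_t=(A_t,X_t)$ takes its values in $[0,R]\times B_R$.

\emph{Step 1: a conormal field.} For each $j$, the set of $(t,x)$ such that
$u(t,\cdot)$ is differentiable at $x$ along some subspace of dimension $j$ is
analytic. By the Jankov-von Neumann theorem \cite[Theorem 18.1]{Ke}, we can
select in a universally measurable way a subspace $V(t,x)$ of largest dimension
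along which $u(t,\cdot)$ is differentiable at $x$. We shall prove that
$\Ran a_t\subset V(Y_t)$ almost everywhere.

Suppose that this is false. Then, for some $i$, the field $\xi=e_i-P_Ve_i$
satisfies $\xi(Y_t)\cdot a_t\xi(Y_t)>0$ on a set of positive measure. We apply
the Lusin theorem to the image of $dA\otimes d\PP$ under $Y$. It gives a compact
set $E\subset[0,R]\times\overline B_R$ on which $\xi$ is continuous, and $c>0$,
such that
\[
\Gamma=\{(t,\omega):\ Y_t\in E,\ \Tr a_t\le1/c,\
\xi(Y_t)\cdot a_t\xi(Y_t)\ge2c\}
\]
has positive measure. From now on $\xi$ denotes a continuous compactly supported
extension of $\xi|_E$ to $\R^{1+n}$.

Let $\nu$ be the image of $\one_\Gamma\,dA\otimes d\PP$ under $Y$, and let
$|\nu|\in(0,R]$ be its mass. Let $\nu_\eps=\nu*\varrho_\eps$, where
$\varrho_\eps$ is a smooth probability density on $\R^{1+n}$ supported in
$\{|w|\le\eps\}$. We take $\eps<\frac12$ so small that
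\begin{equation}\label{eq:xi}
\xi(Y_t+w)\cdot a_t\,\xi(Y_t+w)\ge c\qquad\text{on }\Gamma,\text{ for }|w|\le\eps.
\end{equation}
Corollary \ref{co:krylov}, on $(-1,R+1)\times B_{R+3}$, gives a smooth function
$\Phi_\eps$, nondecreasing in $t$ and convex in $x$, with
\begin{equation}\label{eq:MA}
\partial_t\Phi_\eps\,\det\Theta_\eps\ge\nu_\eps,\qquad|\Phi_\eps|\le C,
\qquad\text{where }\Theta_\eps=\partial_{xx}\Phi_\eps.
\end{equation}
By convexity, $|\partial_x\Phi_\eps|\le C$ for $x\in B_{R+2}$. Here and below $C$
does not depend on $\eps$.

\emph{Step 2: a lower bound for the cofactor matrix.} On
$U_\eps=\{\nu_\eps>0\}$ the matrix $\Theta_\eps$ is positive definite by
(\ref{eq:MA}), and $\xi\ne0$ by (\ref{eq:xi}). Set
$S_\eps=(\xi\cdot\Theta_\eps^{-1}\xi)^{-1}$ on $U_\eps$ and $S_\eps=0$ elsewhere.
The Cauchy-Schwarz inequality and the formula
$\cof\Theta=(\det\Theta)\Theta^{-1}$ give
\begin{equation}\label{eq:schur}
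\Theta_\eps\ge S_\eps\,\xi\xi^*,\qquad\qquad
\det\Theta_\eps=S_\eps\;\xi\cdot(\cof\Theta_\eps)\xi\quad\text{on }U_\eps.
\end{equation}
For $|w|\le\eps$ we apply the It\^o formula to $\Phi_\eps(Y_t+w)$. The sum of the
jump corrections is nonnegative by convexity. The integral with respect to $X$
has expectation bounded by $C$ in absolute value, since $X$ is reduced. Therefore
\[
\E\int_0^\infty\Big(\partial_t\Phi_\eps(Y_t+w)
+\frac12\Tr\big(a_t\Theta_\eps(Y_t+w)\big)\Big)dA_t\le C.
\]
The integrand is nonnegative, so we may restrict the integral to $\Gamma$. We use
(\ref{eq:xi}) and (\ref{eq:schur}), and integrate against $\varrho_\eps(w)\,dw$,
to obtain
\[
\int\Big(\partial_t\Phi_\eps+\frac c2\,S_\eps\Big)\nu_\eps\,dt\,dx\le C.
\]
On $U_\eps$, (\ref{eq:MA}) and (\ref{eq:schur}) imply
\[
\nu_\eps^3\le(\nu_\eps\,\partial_t\Phi_\eps)\,(\nu_\eps S_\eps)\,
\big(\xi\cdot(\cof\Theta_\eps)\xi\big).
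\]
Taking cube roots and applying the H\"older inequality, we find
\begin{equation}\label{eq:lower}
|\nu|^3\le C\int_{-1}^{R+1}k_\eps(t)\,dt,\qquad
k_\eps(t)=\int\big(\one_{U_\eps}\,\xi\cdot(\cof\Theta_\eps)\xi\big)(t,x)\,dx.
\end{equation}

\emph{Step 3: the right-hand side of (\ref{eq:lower}) tends to zero.} Fix $t$.
The map $x\mapsto x+\partial_x\Phi_\eps(t,x)$ is injective and bounded by $C$ on
$B_{R+2}$. By change of variables,
\[
\int_{B_{R+2}}\Tr\cof\Theta_\eps(t,x)\,dx\le
\int_{B_{R+2}}\det(\mathrm{Id}+\Theta_\eps(t,x))\,dx\le C.
\]
Since $\cof\Theta_\eps\ge0$, we get $0\le k_\eps(t)\le C$. Moreover, every
sequence $\eps\to0$ has a subsequence along which $\cof\Theta_\eps(t,x)\,dx$
converges vaguely on $B_{R+2}$ to a finite matrix measure $\mathbf m$. The rows
of the cofactor matrix of a smooth Jacobian matrix are divergence-free (Piola
identity). Hence so are the rows $\mathbf m^j$ of $\mathbf m$.

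For $0<\delta<1$ let $\chi_\delta(x)=(1-\mathrm{dist}((t,x),E)/\delta)^+$. If
$\eps\le\delta/2$, then $\one_{U_\eps}(t,\cdot)\le2\chi_\delta$. Along the
subsequence we thus have
$\limsup k_\eps(t)\le2\sum_j\int\chi_\delta\,\xi_j\,\xi\cdot d\mathbf m^j$.
Letting $\delta\to0$ gives
\[
\limsup k_\eps(t)\le2\sum_{j=1}^n\int(\one_E\,\xi_j\,\xi)(t,x)\cdot\mathbf m^j(dx).
\]
On $E$ the field $\xi$ is orthogonal to $V$. Each term therefore vanishes, by
Lemma \ref{lm:tangent} applied to $u(t,\cdot)$ (trivially if $t\notin[0,R]$). So
$k_\eps(t)\to0$ for every $t$. By dominated convergence, (\ref{eq:lower}) yields
$|\nu|=0$, which is a contradiction.\qed

Proposition \ref{pr:rademacher} covers case (A), and also time-independent
functions. To reduce case (B) to the latter, we construct a purely discontinuous
martingale from whose position the time can be read.

\begin{Lemma}\label{lm:clock}
Let $\frac12<\alpha<1$ and $T>0$. On some probability space there are a purely
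discontinuous martingale $Z$, with values in some $\R^m$, and an event $\Omega_0$
of positive probability, such that
\[
|t-s|^\alpha\le C\big(|t-s|+|Z_t(\omega)-Z_s(\omega')|\big)
\qquad\text{for }s,t\in[0,T],\ \omega,\omega'\in\Omega_0.
\]
\end{Lemma}

\textbf{Proof.} Choose $\beta\in(\frac12,\alpha)$, and set
$q=\frac{1-\beta}{1-\alpha}>1$ and $\kappa=\frac{2\beta-1}4$. Choose $m$ with
$\kappa q^m>\alpha q$. For $k\ge1$ let $h_k=2^{-q^k}$ and
$w_k=\frac12h_k^{\beta-1}$, and let $\ell_k$ be the integer power of $2$ in
$[h_k^\beta,2h_k^\beta)$. Put $w_k=0$ for $k\le0$ and $v_k=w_k-w_{k-m}>0$. With
independent Poisson processes $N^k$ of rates $v_k/\ell_k$, define
\[
\zeta^k_t=v_kt-\ell_kN^k_t,\qquad
Z^i=\sum_{k\ge1,\ k\equiv i\ (\mathrm{mod}\ m)}\zeta^k,\qquad i=1,\dots,m.
\]
We have $\E\sup_{t\le T}|\zeta^k_t|^2\le4T\ell_kv_k\le4Th_k^{4\kappa}$. So the
series converge in $L^2$, and a.s.\ uniformly on $[0,T]$, to purely discontinuous
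martingales. By the Borel-Cantelli lemma, for some $k_0$ the event
\[
\Omega_0=\Big\{\sup_{t\le T}|\zeta^k_t|\le h_k^\kappa\text{ for all }k\ge k_0\Big\}
\]
has positive probability.

Let $h=t-s\in(h_{k+1},h_k]$ with $k\ge k_0$, and let $i\equiv k$. For $j\le k$,
$\ell_j$ is an integer multiple of $\ell_k$. Hence, for
$\omega,\omega'\in\Omega_0$, the distance from $Z^i_t(\omega)-Z^i_s(\omega')$ to
$w_kh+\ell_k\mathbb Z$ is at most
$2\sum_{j\ge k+m}h_j^\kappa=o(h_{k+1}^\alpha)$. On the other hand,
\[
\frac{\ell_k}2\ge w_kh\ge\frac12h^\alpha h_{k+1}^{1-\alpha}h_k^{\beta-1}
=\frac12h^\alpha.
\]
Thus $|Z^i_t(\omega)-Z^i_s(\omega')|\ge h^\alpha/4$ when $k$ is large. For the
remaining values of $h$ we have $h^\alpha\le Ch$.\qed

\textbf{Proof} (of Theorem \ref{th:main} a)). Under (A) the measure $\mu$ is
equivalent to $dt\otimes d\PP$, and we apply Proposition \ref{pr:rademacher} with
$A_t=t$.

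Under (B) we may suppose $\alpha<1$. Take $Z$ as in Lemma \ref{lm:clock} and let
$\Sigma=\{(t,Z_t(\omega)):t\le T,\ \omega\in\Omega_0\}$. The function
$(t,z,x)\mapsto u(t,x)$ is Lipschitz on $\Sigma\times\R^n$, so it extends to a
Lipschitz function $F$ on $\R^{1+m+n}$. On the product of the two stochastic
bases, $(t,Z_t,X_t)$ is a semimartingale with continuous martingale part
$(0,0,M)$. We apply Proposition \ref{pr:rademacher} to it, with
$A_t=t+\langle M\rangle_t$ and with the time-independent function $F$. Almost
everywhere, $F$ is differentiable at $(t,Z_t,X_t)$ along
$\{0\}\times\{0\}\times\mathcal R_t$. On $\Omega_0$ we have
$F(t,Z_t,\cdot)=u(t,\cdot)$ for $t\le T$, and the Fubini theorem concludes.\qed

\subsection{The decomposition for Lipschitz functions}

We keep the assumptions of Theorem \ref{th:main}, with $X$ reduced and $u$
compactly supported, and we write $H_t=\nabla_{\mathcal R_t}u(t,X_t)$. Then
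$|H|\le L$ and
\begin{equation}\label{eq:split}
\Delta_\eps\mathcal B^X(u)=g_\eps+\rho_\eps,
\end{equation}
where
\begin{align*}
g_\eps(r)&=u(r+\eps,X_r)-u(r,X_r),\\
\rho_\eps(r)&=u(r+\eps,X_{r+\eps})-u(r+\eps,X_r)-\Delta_\eps M^u(r).
\end{align*}
To estimate $\rho_\eps$ we expand $u$ at a well chosen time of $[r,r+\eps]$, an
idea used by Lowther in \cite[Section 2]{L1}.

\begin{Lemma}\label{lm:energy}
Let $\bar\rho_\eps=(|\rho_\eps|-2L\osc_\eps J)^+$. Then $\|\bar\rho_\eps\|_*=0$.
\end{Lemma}

\textbf{Proof.} We always have
\begin{equation}\label{eq:crude}
\bar\rho_\eps\le L|\Delta_\eps M|+|\Delta_\eps M^u|.
\end{equation}
Fix $\delta\in(0,1)$. We approximate $H$ and $\Pi$ in $\mu$-measure by adapted
processes $\tilde H$ and $\tilde\Pi$, with $|\tilde H|\le L$ and
$|\tilde\Pi|\le1$, which are constant in time between the points $t_i$ of a
finite deterministic partition of $[0,T+1]$. By part a) we can choose them,
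together with an integer $k$, so that the progressively measurable set
\[
G=\{(s,\omega):\ |H_s-\tilde H_s|\le\delta,\ |\Pi_s-\tilde\Pi_s|\le\delta,\
d_k(s,X_s,\mathcal R_s)\le\delta,\ \lim_jd_j(s,X_s,\mathcal R_s)=0\}
\]
satisfies $\mu(G^c)\le\delta^2$, the complement being taken in
$[0,T+1]\times\Omega$. On $G$ we have, for every $z\in\R^n$,
\begin{equation}\label{eq:taylor}
|u(s,X_s+z)-u(s,X_s)-\tilde H_s\cdot z|
\le L|\tilde\Pi_sz|+(L+2)\delta|z|+2Lk|z|^2.
\end{equation}
For $|z|<1/k$ this follows from (\ref{eq:dk}), and for $|z|\ge1/k$ the last term
alone is sufficient.

Consider first the $r$ for which $[r,r+\eps]$ contains some $t_i$. They form a
set of measure $O(\eps)$. By (\ref{eq:crude}) and dominated convergence, they do
not contribute to $\|\bar\rho_\eps\|_*$, and we disregard them from now on.

Suppose that $(s,\omega)\in G$ for some $s\in[r,r+\eps]$. Applying
(\ref{eq:taylor}) to $z=M_{r+\eps}-M_s$ and to $z=M_r-M_s$, we get
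\begin{equation}\label{eq:good}
|u(s,X_{r+\eps})-u(s,X_r)-\Delta_\eps M^u(r)|\le2L\osc_\eps J(r)+\beta_\eps(r),
\end{equation}
where
\begin{align*}
\beta_\eps={}&2L\osc_\eps\Big(\int\tilde\Pi\,dM\Big)
+\osc_\eps\Big(\int(\tilde H-H)\cdot dM\Big)\\
&+2(L+2)\delta\osc_\eps M+4Lk(\osc_\eps M)^2.
\end{align*}
The Burkholder-Davis-Gundy inequality gives
\[
\frac1\eps\,\E\int_0^T(\osc_\eps M)^4dr\le
C\,\E\Big[\langle M\rangle_{T+1}\sup_{r\le T}\Delta_\eps\langle M\rangle(r)\Big]
\longrightarrow0.
\]
By Remark \ref{rm:proj}, $\int\tilde\Pi\,dM=\int(\tilde\Pi-\Pi)\,dM$. So
(\ref{eq:doob}) yields $\|\beta_\eps\|_*\le C\delta$, with $C$ independent of
$\delta$ and $k$.

\emph{Case (A).} If $(r+\eps,\omega)\in G$, then
$\bar\rho_\eps(r)\le\beta_\eps(r)$ by (\ref{eq:good}). Otherwise we use
(\ref{eq:crude}). Write $d\langle M\rangle_t=y_t\,dt$. Let $Y$ be $M$ or $M^u$,
and for $\Lambda>0$ let $Y'=\int\one_{\{y\le\Lambda\}}dY$. Then
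$\E|\Delta_\eps Y'(r)|^4\le C\Lambda^2\eps^2$, and the Cauchy-Schwarz inequality
gives $\|\one_{G^c}(\cdot+\eps)\Delta_\eps Y'\|_*^2\le C\Lambda\delta$. Using
(\ref{eq:doob}) for $Y-Y'$, we obtain
\[
\|\bar\rho_\eps\|_*\le C\delta+C(\Lambda\delta)^{1/2}
+C\Big(\E\int_0^{T+1}y_t\one_{\{y_t>\Lambda\}}dt\Big)^{1/2}.
\]
We let $\delta\to0$ and then $\Lambda\to\infty$.

\emph{Case (B).} If $[r,r+\eps]\times\{\omega\}$ meets $G$, then (\ref{eq:good})
gives $\bar\rho_\eps(r)\le\beta_\eps(r)+C\eps^\alpha$, and $\|\eps^\alpha\|_*=0$
since $\alpha>\frac12$. If it does not, then $\int\one_G\,dM$ and
$\int\one_G\,dM^u$ are constant on $[r,r+\eps]$, because a continuous local
martingale and its bracket have a.s.\ the same intervals of constancy. In
(\ref{eq:crude}) we may then replace $M$ and $M^u$ by $\int\one_{G^c}dM$ and
$\int\one_{G^c}dM^u$. By (\ref{eq:doob}) we get
$\|\bar\rho_\eps\|_*\le C\delta$, and $\delta$ is arbitrary.\qed

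\textbf{Proof} (of Theorem \ref{th:main} b) and c)). Let $N$ be a continuous
local martingale. Lemma \ref{lm:energy}, the Cauchy-Schwarz inequality and Lemma
\ref{lm:orth} (i) show that $\frac1\eps\int_0^T|\rho_\eps||\Delta_\eps N|\,dr\to0$
in probability. Since $u$ is uniformly continuous, Lemma \ref{lm:orth} (ii)
applies to $g_\eps$. Now b) follows from (\ref{eq:split}).

If $X$ is continuous, then $J$ is continuous with bounded total variation, so
$\|\osc_\eps J\|_*=0$. Under (A) or (B) we therefore have
\begin{equation}\label{eq:rho}
\|\rho_\eps\|_*=0.
\end{equation}
Under (B) we also have $\|g_\eps\|_*=0$, and c) follows from
(\ref{eq:split}).\qed

The result can be combined with that of \cite{GR}, which is the case $p=0$ of the
following statement.

\begin{Corollary}
Let $X$ be a continuous semimartingale and let $u=(u^1,\dots,u^p)$, where each
$u^i$ satisfies (A) or (B). Let $D$ be a continuous weak Dirichlet process in
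$\R^q$, with martingale part $M^D$, having all its mutual covariations. Set
$Y=(u(\cdot,X),D)$. For every $F\in C^{0,1}(\R_+\times\R^{p+q})$, the process
$F(\cdot,Y)$ is weak Dirichlet with martingale part
$\int_0^\cdot\partial_yF(s,Y_s)\cdot d(M^u,M^D)_s$.
\end{Corollary}

\textbf{Proof.} Let $Y^\eps_r=(u(r+\eps,X_r),D_r)$ and $\hat Y=(M^u,D)$. Then
\[
\Delta_\eps F(\cdot,Y)(r)=\big[F(r+\eps,Y^\eps_r)-F(r,Y_r)\big]
+(\partial_yF(r,Y_r)+o(1))\cdot\big(\Delta_\eps\hat Y(r)+(\rho_\eps(r),0)\big),
\]
where $o(1)$ is a.s.\ uniform in $r\le T$. We multiply by $\Delta_\eps N/\eps$,
where $N$ is a continuous local martingale, and integrate. In the limit the
square bracket gives no contribution by Lemma \ref{lm:orth} (ii), $\rho_\eps$
gives none by (\ref{eq:rho}) and localization, and $o(1)$ gives none because
$\hat Y$ and $N$ have finite quadratic variation. As in \cite{GR}, by
polarization and weak convergence of the approximating measures, the remaining
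term tends u.c.p.\ to $\int\partial_yF(r,Y_r)\cdot d[\hat Y,N]_r$. Finally,
$[\hat Y,N]=[(M^u,M^D),N]$.\qed

\section{Sharpness of the assumptions}\label{SHARP}

\begin{Theorem}\label{th:counter}
\begin{enumerate}
\item[a)] There are a real continuous square integrable martingale $X$ and a
compactly supported $u\in C^{\frac12,\mathrm{Lip}}$ such that $u(\cdot,X)$ is not
weak Dirichlet. One can even have
\begin{equation}\label{eq:little}
\sup_{x\in\R,\ |t-s|\le h}|u(t,x)-u(s,x)|=o(h^{1/2})\qquad\text{as }h\to0.
\end{equation}
\item[b)] For some $d$ there are a continuous Dirichlet process $D$ in $\R^d$,
whose mutual covariations are Lipschitz in time, and a Lipschitz function
$f:\R^d\to\R$, such that $f(D)$ is not weak Dirichlet.
\end{enumerate}
\end{Theorem}

\subsection{Construction of the martingale}

For a function $g(t,x)$ we write
$|g|_{1/2}=\sup_{x,\,t\ne s}|g(t,x)-g(s,x)|/|t-s|^{1/2}$. If $g$ is periodic in
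both variables, $\overline g$ denotes its mean value.

\begin{Lemma}\label{lm:block}
Let $\theta\in(0,\frac12)$ and $\kappa>0$. There are smooth functions $g,w$ on
$\R^2$, periodic in both variables with the same periods, such that
\begin{itemize}
\item[(i)] $-2\theta\le\partial_xg\le1$ and $\min(1+\partial_tw)>0$;
\item[(ii)] $\overline{(1-\partial_xg)(1+\partial_tw)}\le3\theta$;
\item[(iii)] $|g|_{1/2}\le\kappa$ and $|\partial_{xx}w|\le\kappa$.
\end{itemize}
\end{Lemma}

\textbf{Proof.} Let $\eta\in(0,1)$ and $N=\lceil2\eta^{-2}\theta^{-4}\rceil$. We
choose integers $n_1,\dots,n_N$ successively, with $n_k\ge2n_{k-1}$, each one
large in terms of the previous ones. Put $\phi_k=n_kx+n_k^2t$ and
\[
p_0=\theta,\qquad q_k=p_k(1-p_k),\qquad p_k=p_{k-1}+\eta\,q_{k-1}\cos\phi_k.
\]
These are trigonometric polynomials, with $\theta(1-\eta)^k\le p_k<1$ and
$0<q_k\le\frac14$. For $n_k$ large, orthogonality gives
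\[
\overline{p_k}=\theta,\qquad
\overline{q_k}=\overline{q_{k-1}}-\frac{\eta^2}2\,\overline{q_{k-1}^2}.
\]
Hence $\theta\ge\frac12N\eta^2(\overline{q_N})^2$, so that
$\overline{q_N}\le\theta^2$. Define
\[
g=\eta\sum_{k=1}^N\frac{q_{k-1}\sin\phi_k}{n_k},\qquad
w=\frac\eta\theta\sum_{k=1}^N\frac{q_{k-1}\sin\phi_k}{n_k^2}.
\]
In $\partial_xg$, $\partial_tw$ and $\partial_{xx}w$, the terms in which
$q_{k-1}$ is differentiated are $O(1/n_k)$ once $n_1,\dots,n_{k-1}$ are fixed. Up
to uniform errors which are as small as we wish, we thus have
\[
\partial_xg=p_N-\theta,\qquad1+\partial_tw=\frac{p_N}\theta\ge(1-\eta)^N,\qquad
|\partial_{xx}w|\le\frac{N\eta}{4\theta}.
\]
This gives (i). It also gives (ii), since
$\overline{(1-p_N+\theta)p_N}/\theta\le2\theta$.

For $n_k$ large, the $k$-th term of $g$ is bounded by $\eta/n_k$ and its time
derivative by $\eta n_k$. Therefore
\[
|g(t+h,x)-g(t,x)|\le\eta\sum_k\min(2/n_k,\,n_kh)\le6\eta\sqrt h.
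\]
Finally we replace $g$ and $w$ by $g(\lambda t,x)$ and $\lambda^{-1}w(\lambda t,x)$,
with $\lambda=\eta^{-3/2}$. This preserves (i) and (ii), and now
$|g|_{1/2}\le6\eta^{1/4}$ and $|\partial_{xx}w|\le C(\theta)\eta^{1/2}$. So (iii)
holds if $\eta$ is small.\qed

We shall use the following result of Lowther, see \cite[Theorem 1.3 and Section
2.1]{L3} and \cite[Lemma 1.4]{L2}. Let $U:\R_+\times\R\to\R$ be continuous,
nondecreasing in $t$ and strictly convex in $x$, with $U(t,x)\to0$ as
$x\to+\infty$ and $U(t,x)+x\to0$ as $x\to-\infty$. Then there is a continuous
martingale $X$ such that $\E(X_t-x)^+=U(t,x)$.

\begin{Proposition}\label{pr:mart}
There are a real continuous square integrable martingale $X$, a nonnegative
$\psi\in C_c^\infty((0,1)^2)$ and smooth functions $g_j$ with the following
properties. Let $\nu$ be the measure defined by
$\int\varphi\,d\nu=\E\int\varphi(t,X_t)\,d[X,X]_t$. Then $\int\psi\,d\nu>0$ and
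\[
-2^{-j}\le\partial_xg_j\le1,\qquad\|g_j\|_\infty+|g_j|_{1/2}\to0,\qquad
\int_{\mathrm{supp}\,\psi}(1-\partial_xg_j)\,d\nu\to0.
\]
\end{Proposition}

\textbf{Proof.} Let $U_0(t,x)=\E(W_{1+t}-x)^+$, where $W$ is a Brownian motion.
Both $\partial_tU_0$ and $\partial_{xx}U_0$ are positive. Fix
$\chi,\zeta\in C_c^\infty((0,1)^2)$ with values in $[0,1]$, such that
$\chi\not\equiv0$ and $\zeta=1$ on the support of $\chi$.

Suppose that a smooth $U_{j-1}$ with $\partial_tU_{j-1}>0$ has been constructed.
Take $g,w$ from Lemma \ref{lm:block}, with $\theta=2^{-j-1}$ and $\kappa$ small.
For $\Lambda$ large, set
\[
g_j=\Lambda^{-1}g(\Lambda^2t,\Lambda x),\qquad
w_j=\Lambda^{-2}w(\Lambda^2t,\Lambda x),\qquad
U_j=U_{j-1}+\zeta\,w_j\,\partial_tU_{j-1}.
\]
Then $|g_j|_{1/2}\le\kappa$. As $\Lambda\to\infty$, $g_j$ and $U_j-U_{j-1}$ tend
to zero uniformly, and
\[
\partial_tU_j=(1+\zeta\partial_tw_j)\partial_tU_{j-1}+o(1),\qquad
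|\partial_{xx}(U_j-U_{j-1})|\le\kappa\,\zeta\,\partial_tU_{j-1}+o(1),
\]
with uniform errors supported in $\mathrm{supp}\,\zeta$. Choosing first $\kappa$
and then $\Lambda$, we can therefore ensure that $\partial_tU_j>0$, that
$\|g_j\|_\infty+|g_j|_{1/2}\le2^{-j}$, and that
\begin{align*}
\|U_j-U_{j-1}\|_\infty+\|\partial_{xx}(U_j-U_{j-1})\|_\infty
&\le2^{-j-1}\min_{[0,1]^2}\partial_{xx}U_0,\\
\iint\chi\,(1-\partial_xg_j)\,\partial_tU_j&\le2^{1-j}\iint\chi\,\partial_tU_{j-1},\\
\Big|\iint\varphi\,\partial_t(U_j-U_{j-1})\Big|&\le2^{-j-1}\iint\chi\,\partial_tU_0
\end{align*}
for $\varphi=\chi$ and for $\varphi=\chi(1-\partial_xg_i)$, $i<j$. The second
inequality follows from Lemma \ref{lm:block} (ii) by periodic averaging, and the
third by integration by parts in $t$.

The limit $U$ of the $U_j$ is continuous, nondecreasing in $t$, strictly convex
in $x$, and equal to $U_0$ outside $(0,1)^2$. Let $X$ be the corresponding
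continuous martingale. Its marginals have Gaussian tails. The Tanaka formula and
the occupation times formula give $\nu=2\partial_tU$ in the sense of
distributions. The last two inequalities then show that $\int\chi\,d\nu>0$ and
$\int\chi(1-\partial_xg_j)\,d\nu\to0$. It remains to choose $\psi\ge0$, with
compact support in $\{\chi>0\}$, such that $\int\psi\,d\nu>0$.\qed

\subsection{The counterexamples}

\textbf{Proof} (of Theorem \ref{th:counter}). Take $X$, $\psi$ and $g_j$ from
Proposition \ref{pr:mart}. Let $r\mapsto\tau_r$ be the inverse of
$t\mapsto t+[X,X]_t$. It is $1$-Lipschitz, and $\hat X_r=X_{\tau_r}$ is a
continuous $(\mathcal F_{\tau_r})$-local martingale with bracket $r-\tau_r$. Fix
$r_0$ so large that the second of the random variables
\[
\Xi=\int_0^1\psi(t,X_t)\,d[X,X]_t,\qquad
\hat\Xi=\int_0^{\tau_{r_0}}\psi(t,X_t)\,d[X,X]_t
\]
is, like the first, not a.s.\ zero. For a bounded continuous function $v(t,x)$ set
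\[
I_\eps(v)=\frac1\eps\int_0^1\Delta_\eps v(\cdot,X)\,\Delta_\eps X\,dr,\qquad
\hat I_\eps(v)=\frac1\eps\int_0^{r_0}\Delta_\eps v(\tau,\hat X)\,
\Delta_\eps\hat X\,dr.
\]

a) We make the derivative alternate from one scale to the next, as in the
classical construction of Lipschitz functions which are not differentiable on a
given null set. Start from $u_0=0$ and $\eps_0=1$. Given $u_{l-1}$, smooth,
supported in $\mathrm{supp}\,\psi$ and with $\|\partial_xu_{l-1}\|_\infty<2$, let
\[
u_l=u_{l-1}+\big((-1)^l\psi-\partial_xu_{l-1}\big)g_j.
\]
As $j\to\infty$ we have, uniformly,
\[
\partial_xu_l=(1-\partial_xg_j)\,\partial_xu_{l-1}+(\partial_xg_j)(-1)^l\psi+o(1).
\]
By Proposition \ref{pr:mart} we can thus fix $j$ so that
$\|\partial_xu_l\|_\infty<2$ and
\[
\int|\partial_xu_l-(-1)^l\psi|\,d\nu\le2^{-l},\qquad
\|u_l-u_{l-1}\|_\infty+|u_l-u_{l-1}|_{1/2}\le2^{-l}\eps_{l-1}.
\]
Since $u_l$ is smooth, $I_\eps(u_l)$ and $\hat I_\eps(u_l)$ converge in
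probability, as $\eps\to0$, to the integrals of $\partial_xu_l(t,X_t)$ against
$d[X,X]_t$ over $[0,1]$ and over $[0,\tau_{r_0}]$. Choose
$\eps_l\le\eps_{l-1}/2$ so that, for $\eps=\eps_l$, both are within $2^{-l}$ of
their limits with probability at least $1-2^{-l}$.

The limit $u=\lim u_l$ is $2$-Lipschitz in $x$. It belongs to
$C^{\frac12,\mathrm{Lip}}$ and satisfies (\ref{eq:little}), because
$|u-u_l|_{1/2}\to0$ and each $u_l$ is smooth. Since
$\|u-u_l\|_\infty\le2^{-l}\eps_l$, both $I_{\eps_l}(u-u_l)$ and
$\hat I_{\eps_l}(u-u_l)$ tend to zero a.s. Consequently
\begin{equation}\label{eq:osc}
(-1)^lI_{\eps_l}(u)\to\Xi,\qquad(-1)^l\hat I_{\eps_l}(u)\to\hat\Xi
\qquad\text{in probability.}
\end{equation}
So $[u(\cdot,X),X]$ does not exist. A weak Dirichlet process has a covariation
with every continuous local martingale, and a) follows.

b) We construct a curve $z:\R_+\to\R^{d-1}$, having $t$ as one coordinate, such
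that
\begin{equation}\label{eq:curve}
|u(t,x)-u(s,x)|\le C|z(t)-z(s)|,\qquad
\sup_{|t-s|\le h}|z(t)-z(s)|=o(h^{1/2}).
\end{equation}
The construction is that of Assouad \cite{As}. Let $m_k$ be the left-hand side of
(\ref{eq:little}) for $h=2^{-k}$, and set
\[
\omega_k=2^{-k/2}\max_{0\le j\le k}\Big(2^{-(k-j)/4}\sup_{i\ge j}2^{i/2}m_i\Big).
\]
Then $m_k\le\omega_k=o(2^{-k/2})$ and
$2^{-3/4}\le\omega_{k+1}/\omega_k\le2^{-1/2}$. For an integer $b$, the
coordinates of $z$ are $t$ and the $b$ complex sums
\[
\sum_{j\ge0,\ j\equiv i\ (\mathrm{mod}\ b)}\omega_j\exp(\sqrt{-1}\,2^jt),
\qquad i=1,\dots,b.
\]
If $2^{-k-1}<|t-s|\le2^{-k}$, the increment of the term of index $j$ is at most
$2\omega_k2^{-|j-k|/4}$, and that of the term of index $k$ is at least
$2\omega_k\sin\frac14$. For $b$ large, $|z(t)-z(s)|$ is therefore comparable to
$\omega_k$. For $|t-s|>1$ we use the coordinate $t$ and the boundedness of $u$.
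This proves (\ref{eq:curve}).

By (\ref{eq:curve}), the function $(x,z(t))\mapsto u(t,x)$ extends to a Lipschitz
function $f$ on $\R^d$. Since $\tau$ is Lipschitz, $z(\tau)$ has zero quadratic
variation. So $D=(\hat X,z(\tau))$ is a Dirichlet process, whose only nonzero
bracket is $r-\tau_r$. Finally $f(D)=u(\tau,\hat X)$, and (\ref{eq:osc}) shows
that $[f(D),\hat X]$ does not exist.\qed

\section{Representation of $\mathcal B$ for Lipschitz solutions of a parabolic
PDE}\label{REP}

Let $b:[0,T]\times\R^n\to\R^n$ and $\sigma:[0,T]\times\R^n\to\R^{n\times m}$ be
continuous, and let
\[
\mathcal L_0v=\partial_tv+b\cdot\partial_xv+\frac12\Tr(\sigma^*\partial_{xx}v\,\sigma).
\]
Following \cite[Definition 4.2]{GR}, we call $u$ a \emph{strong solution} of
$\mathcal L_0u=h$ if there are $u_k\in C^{1,2}([0,T]\times\R^n)$ such that
$u_k\to u$ and $\mathcal L_0u_k\to h$ locally uniformly. We denote by
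$\partial_\sigma u(t,x)\in\R^m$ the vector of the derivatives of $u(t,\cdot)$ at
$x$ in the directions of the columns of $\sigma(t,x)$, when they exist.

\begin{Theorem}\label{th:rep}
Let $u\in\CL$ be a strong solution of $\mathcal L_0u=h$. Let $W$ be a Brownian
motion in $\R^m$, and let $\theta$ be progressively measurable with
$\int_0^T|\theta_t|^2dt<\infty$ a.s. Let $S$ be a continuous adapted process such
that
\[
dS_t=\big(b(t,S_t)+\sigma(t,S_t)\theta_t\big)dt+\sigma(t,S_t)\,dW_t.
\]
Then $\partial_\sigma u(t,S_t)$ exists $dt\otimes d\PP$-a.e., and for $t\le T$
\begin{align*}
u(t,S_t)&=u(0,S_0)+\int_0^t\partial_\sigma u(r,S_r)\cdot dW_r+\mathcal B^S(u)_t,\\
\mathcal B^S(u)_t&=\int_0^t\big(h(r,S_r)+\partial_\sigma u(r,S_r)\cdot\theta_r\big)dr.
\end{align*}
\end{Theorem}

\textbf{Proof.} We have $\mathcal R_t=\Ran\sigma(t,S_t)$. So Theorem
\ref{th:main}, case (A), gives the existence of
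$\partial_\sigma u=\sigma^*\nabla_{\mathcal R_t}u$ at $(t,S_t)$, and the first
formula.

Let $\tau=T\wedge\inf\{t:\int_0^t|\theta_r|^2dr\ge j\}$. By the Girsanov theorem,
$\tilde W=W+\int_0^{\cdot\wedge\tau}\theta_r\,dr$ is a Brownian motion under a
probability $\mathbb Q$ equivalent to $\PP$. Set
\[
Y_t=u(t,S_t)-u(0,S_0)-\int_0^th(r,S_r)\,dr
-\int_0^t\partial_\sigma u(r,S_r)\cdot d\tilde W_r.
\]
The It\^o formula for $u_k$ shows that the stopped process $Y^\tau$ is a u.c.p.\
limit of continuous $\mathbb Q$-local martingales starting from $0$. It is
therefore itself such a local martingale. Theorem \ref{th:main} b), applied under
$\mathbb Q$, gives $[Y,Y^\tau]=0$. Hence $[Y^\tau,Y^\tau]=0$ and $Y^\tau=0$. This
is the second formula on $[0,\tau]$, and we let $j\to\infty$.\qed

\begin{Remark}
{\rm For $u\in C^{0,1}$ and bounded $\theta$, this is the formula of
\cite[Corollary 4.8]{GR}. For Lipschitz solutions, a generalized directional
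gradient, defined through the process, was introduced in \cite{FT}. In Theorem
\ref{th:rep} the integrand is an ordinary directional derivative, although
$\sigma$ is only continuous and may be degenerate, and although uniqueness is not
assumed for the equation of $S$. We do not treat perturbations of the drift
outside the range of $\sigma$, which \cite[Theorem 4.5]{GR} allows for
$u\in C^{0,1}$ under an additional convergence assumption. In those directions a
Lipschitz function need not be differentiable along the process.}
\end{Remark}

\end{document}
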